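\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\mm}[1]{\langle #1\rangle}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Vm}{V^{\mathrm{m}}}
\newcommand{\Vpk}{V^{\mathrm{pk}}}
\newcommand{\Vdy}{V^{\mathrm{dy}}}
\newcommand{\om}{\omega^{\mathrm{m}}}
\newcommand{\opk}{\omega^{\mathrm{pk}}}
\newcommand{\ody}{\omega^{\mathrm{dy}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\TC}{TC}

\title{Fast Matrix Multiplication:\\ Limitations of Monomial Degenerations and of Combination Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ambainis, Filmus and Le~Gall (2014) proved two limitations on the matrix multiplication algorithms obtainable from the Coppersmith--Winograd tensor with parameter $q=5$. The recursive laser method cannot reach the exponent $2.3725$, and the more general laser method with merging cannot reach $2.3078$. The first limitation has since been circumvented by combination loss analysis. The second assumes that variables are zeroed out in whole groups.

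We show that the limit $2.3078$ holds for all monomial degenerations, even if the resulting matrix products have holes. The best known limit for monomial degenerations was $2.2191$. We also show that combination loss analysis cannot reach $2.364$, for any power of the tensor and any $q$. Here the best known limit for $q=5$ was $2.3078$.

Finally, we show that the limit $2.364$ does not extend to the laser method with merging, which attains the exponent $2.361$. This confirms a prediction of Ambainis, Filmus and Le~Gall.
\end{abstract}

\section{Introduction}

How much is left to gain from the Coppersmith--Winograd tensor? From 1990 until September 2026, every record for the matrix multiplication exponent $\omega$ came from applying Strassen's laser method~\cite{Str87} to a power of this tensor, which we denote by $\T=\T(q)$. Coppersmith and Winograd~\cite{CW} proved $\omega<2.3755$, and recursive analyses of higher powers gave $\omega<2.3729$~\cite{Sto,VW,LG,AV21}.

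Ambainis, Filmus and Le~Gall~\cite{AFL} showed that the recursive analysis stops short of $2.3725$. They also introduced the \emph{laser method with merging}, and showed that for $q=5$ it stops short of $2.3078$. Duan, Wu and Zhou~\cite{DWZ} got past the first limit by recovering what they called \emph{combination loss}. Refinements of their idea~\cite{VXXZ,ADVXXZ,Dup} reached $2.371177$, and two recent preprints~\cite{Zad,OAIs} lowered the laser method bound to $2.37116$ and $2.37106$. The limit quoted for this line of work has remained $2.3078$; see the introduction of~\cite{ADVXXZ}. The present record $\omega\le 9/4$, due to OpenAI~\cite{OAI}, uses other tensors and degenerations which are not monomial.

For wider classes of methods only weaker limits are known. Alman and Vassilevska Williams~\cite{AV18b} showed that monomial degenerations of powers of $\T$, which they call the \emph{Galactic method}, cannot prove $\omega=2$. The best known constants come from the bound of Alman~\cite{Alm} and of Christandl, Vrana and Zuiddam~\cite{CVZ} for arbitrary degenerations. They are $2.16805$ for all $q$, and $2.21912$ for $q=5$.

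In this paper we improve the limits for both classes, as shown in Table~\ref{tab:main}. For every $q\ge3$, we show that the bound of~\cite{AFL} holds for all monomial degenerations, with no loss in the constant. For the analyses in~\cite{CW,Sto,VW,LG,AV21,DWZ,VXXZ,ADVXXZ,Dup}, carried to any power $\T^{\otimes 2^r}$, we raise the limit to $2.364$. This closes almost nine tenths of the gap between $2.3078$ and what those analyses have achieved.

We then show that the laser method with merging proves $\omega\le2.361$. It is therefore stronger than all of those analyses, at every power. We do not determine the exact reach of the laser method with merging. For $q=5$ it lies between $2.3078$ and $2.361$.

\begin{table}[ht]
\centering
\caption{Limits on the upper bounds on $\omega$ obtainable from $\T(q)$. The theorem of~\cite{AFL} assumes $q\ge2$.}\label{tab:main}
\vspace{2mm}
\begin{tabular}{l|l|c|c|c|c|c|}
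Method & Source & $q=1$ & $q=2$ & $q=3$ & $q=4$ & $q=5$\\\hline
Monomial degenerations & \cite{Alm,CVZ} & $2.168$ & $2.177$ & $2.191$ & $2.205$ & $2.219$\\
 & Corollary~\ref{cor:numbers} & $2.205$ & $2.245$ & $2.2725$ & $2.2907$ & $2.3078$\\\hline
Combination loss & \cite{AFL} & -- & $2.2540$ & $2.2725$ & $2.2907$ & $2.3078$\\
 & Theorem~\ref{thm:dyadic} & $2.364$ & $2.364$ & $2.364$ & $2.364$ & $2.364$\\\hline
\end{tabular}
\end{table}

\paragraph{Overview of our approach}
Each of these methods finds, inside $\T^{\otimes N}$, many matrix products on disjoint variables, possibly with some terms missing. We call such a collection a \emph{packing}. As in~\cite{AFL}, we play two constraints against each other: the products must share a limited supply of variables, and no single product can be very large. We express the first constraint by assigning weights to the variables, in the spirit of Strassen's support functionals~\cite{Str91}. Each limit then follows from a bound on a single product.

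\paragraph{Paper organization}
Section~\ref{sec:summary} outlines the three results, and Section~\ref{sec:background} states what we use from earlier work. Packings are defined in Section~\ref{sec:packings}. The two limits are proved in Sections~\ref{sec:general} and~\ref{sec:dyadic}, and the construction appears in Section~\ref{sec:lower}. Section~\ref{sec:discussion} describes what remains open.

\section{Summary of results and techniques}\label{sec:summary}

The \emph{value} of a packing at $\rho\in[2,3]$ is the sum of $(nmp)^{\rho/3}$ over its products $\mm{n,m,p}$. To prove $\omega\le\rho$, a method must produce value about $(q+2)^N$ from $\T^{\otimes N}$.

\paragraph{Arbitrary packings}
Theorem~\ref{thm:general} shows that for all $s,t>0$, the value grows with $N$ at rate at most
\[
s^{-2/3}\,(1+qs+t^{2-\rho}s^2)\,\max(q+2t,\,3+t)^{(\rho-2)/3}.
\]
The proof in~\cite{AFL} rests on a coherence lemma: in each coordinate of a merged product, one of the three sides always uses the variable of index $0$. This fails once individual variables can be removed. We show that there is only one other possibility, a configuration of four terms, which accounts for the entry $3+t$. An entropy argument makes this classification robust to holes. For $q\ge3$ the optimized bound is the exact rate for packings (Theorem~\ref{thm:exact}).

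\paragraph{Dyadic packings}
The recursive analyses, with or without combination loss, repeatedly halve a fixed block of coordinates. They merge terms only inside a part on which one side is identically~$0$. We call the resulting packings \emph{dyadic}. Long intervals of zeros are rare, so the weights can pay for all such merging cheaply and at every scale at once. This gives the limit $2.364$ (Theorem~\ref{thm:dyadic}).

\paragraph{Merging across all coordinates}
To go below $2.364$ we merge terms across all the coordinates in which the $x$-side is $0$ (Theorem~\ref{thm:lower}). Our tool is the quadratic weighting behind OpenAI's separation lemma~\cite{OAI}, in the monomial form presented by Li~\cite{Li} and by Do\u{g}an, Lysikov, Sakabe and Walter~\cite{DLSW}. That lemma consumes a large polynomial multiplication tensor, which the laser method with merging does not have. We show that a linear hash on a power of $\T$ can take its place.

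\section{Background}\label{sec:background}

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$. The symbol $\log$ denotes the binary logarithm, and $H$ denotes entropy. Throughout, $q\ge1$, $\rho\in[2,3]$ and $\kappa=\rho-2$.

The tensor $\mm{n,m,p}=\sum_{i,j,k}x_{ij}y_{jk}z_{ki}$ has \emph{volume} $nmp$. A \emph{matrix product} is such a tensor with its variables renamed.

\subsection{The Coppersmith--Winograd tensor}

Let $\mathcal A=\{0,\dots,q+1\}$. The tensor $\T$ is the sum of $x_ay_bz_c$ over all $(a,b,c)$ in the set
\[
\Phi=\{(0,a,a),(a,0,a),(a,a,0):a\in[q]\}\cup\{(q+1,0,0),(0,q+1,0),(0,0,q+1)\}.
\]
We call the elements of $\Phi$ \emph{terms}, and the last three \emph{corners}. Any two letters of a term determine the third. The \emph{level} of a letter is given by $|0|=0$, $|a|=1$ for $a\in[q]$, and $|q+1|=2$. The levels in a term sum to $2$.

The variables of $\T^{\otimes N}$ are strings in $\mathcal A^N$. The \emph{index} of a string $x$ is its sequence of levels, and $|x|$ is the sum of these levels. The terms with a given triple of indices $(I,J,K)$ form a \emph{constituent tensor} $\T_{IJK}$. It is a matrix product which uses every variable of these indices.

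\subsection{Monomial degenerations and merging}

Suppose that the variables of a tensor are given integer weights so that every term has nonnegative total weight. The sum of the terms of weight zero is a \emph{monomial degeneration} of the tensor. Zeroing out variables is a special case. Note that variables are not identified with one another.

The asymptotic rank of $\T$ is $q+2$~\cite{CW}. If $\T^{\otimes N}$ degenerates to a direct sum of matrix products $M_\ell$, then Sch\"onhage's asymptotic sum inequality~\cite{Sch} gives $\sum_\ell\Vol(M_\ell)^{\omega/3}\le(q+2)^N$. Following~\cite{AV18b}, $\omega_g(\T)$ denotes the infimum of the bounds on $\omega$ obtained in this way from monomial degenerations.

The laser method with merging is only allowed to zero out all variables of chosen indices. Let $\Vm_{\rho,N}$ be the maximum of $\sum_\ell\Vol(M_\ell)^{\rho/3}$ over all direct sums of matrix products obtained from $\T^{\otimes N}$ in this way. The \emph{merging value}~\cite{AFL} is $\Vm_\rho=\lim_N(\Vm_{\rho,N})^{1/N}$.

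\begin{theorem}[\cite{AFL}]\label{thm:afl}
For $q\ge2$ we have $\log\Vm_\rho\le U(q,\rho)$, where
\[
U(q,\rho)=\max_{0\le\alpha\le1}\Big[H(\tfrac{2-\alpha}3,\tfrac{2\alpha}3,\tfrac{1-\alpha}3)+\tfrac{\rho\alpha}3\log q+\tfrac\kappa3H(\tfrac{1-\alpha}2,\alpha,\tfrac{1-\alpha}2)\Big].
\]
\end{theorem}

In Section~\ref{sec:lower} we use the hashing step of the classical analysis of $\T^{\otimes2}$. For $a+b+c=4$, let $\T'_{abc}$ consist of the terms of $\T^{\otimes2}$ with $(|x|,|y|,|z|)=(a,b,c)$. The tensors $\T'_{004}$, $\T'_{013}$ and $\T'_{022}$ are matrix products of volumes $1$, $2q$ and $q^2+2$.

\begin{theorem}[{\cite[\S8]{CW}; see also~\cite{LG}}]\label{thm:cw}
Let $P'$ be a rational distribution on the triples $(a,b,c)$ which is invariant under permutations, and let $A$ be its marginal. When $nP'$ is integral, zeroing out indices turns $\T^{\otimes2n}$ into a direct sum of $2^{H(A)n-o(n)}$ tensors, each equal to $\bigotimes(\T'_{abc})^{\otimes nP'(a,b,c)}$ up to the order of the factors.
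\end{theorem}

We also need an elementary fact. If integer functions satisfy $f(i,j)+g(j,k)+h(k,i)=c$ for all $i,j,k$, then there are integers $u_i,v_j,w_k$ such that
\begin{equation}\label{eq:potential}
f(i,j)=v_j-u_i,\qquad g(j,k)=w_k-v_j,\qquad h(k,i)=c+u_i-w_k.
\end{equation}
Indeed, fix $i_0$ and $k_0$, and take $u_i=h(k_0,i)-c$, $v_j=-g(j,k_0)$ and $w_k=c+u_{i_0}-h(k,i_0)$.

\section{Packings}\label{sec:packings}

\begin{definition}
A \emph{piece} of shape $\mm{n,m,p}$ in $\T^{\otimes N}$ is a nonempty set $E\subseteq[n]\times[m]\times[p]$, together with strings $x(i,j),y(j,k),z(k,i)\in\mathcal A^N$ for the pairs occurring in $E$, such that:
\begin{enumerate}
\item each of the maps $x,y,z$ is injective;
\item $(x(i,j),y(j,k),z(k,i))$ is a term of $\T^{\otimes N}$ for every $(i,j,k)\in E$.
\end{enumerate}
Its \emph{volume} is $\Vol(E)=nmp$, and its \emph{density} is $|E|/\Vol(E)$. A \emph{packing} is a collection of pieces $E_\ell$, no two of which share an $x$-variable, a $y$-variable or a $z$-variable. Its \emph{value} is $\sum_\ell\Vol(E_\ell)^{\rho/3}$.
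\end{definition}

A piece is credited with its full volume in spite of its holes. We also do not require that the other terms of $\T^{\otimes N}$ can be removed.

\begin{definition}
A \emph{dyadic interval} is a set of the form $\{k2^h+1,\dots,(k+1)2^h\}$. A piece is \emph{dyadic} if $[N]$ can be partitioned into dyadic intervals $D$ such that, for each $D$, the triple $(|x_D|,|y_D|,|z_D|)$ is the same for all terms of the piece and contains a zero. A packing is dyadic if all its pieces are. Different pieces may use different partitions.
\end{definition}

\begin{definition}
Let $\Vpk_{\rho,N,\gamma}$ be the maximum value of a packing in $\T^{\otimes N}$ whose pieces have density at least $2^{-\gamma N}$. The \emph{packing value} is
\[
\Vpk_\rho=\lim_{\gamma\downarrow0}\ \limsup_{N\to\infty}\,(\Vpk_{\rho,N,\gamma})^{1/N}.
\]
The \emph{dyadic value} $\Vdy_\rho$ is defined in the same way, using dyadic packings and even $N$. We let $\opk_q$, $\ody_q$ and $\om_q$ be the infimum of the $\rho$ at which the corresponding value is at least $q+2$, or $3$ if there is no such $\rho$.
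\end{definition}

All three values are nondecreasing in $\rho$.

\subsection{Packings subsume the known analyses}\label{sec:subsume}

A monomial degeneration of $\T^{\otimes N}$ to a direct sum of matrix products is a packing of density $1$, and so are its tensor powers. Hence
\[
\opk_q\le\omega_g(\T(q))\le\om_q .
\]

The analyses in~\cite{CW,Sto,VW,LG,AV21} divide $[N]$ into blocks of length $2^r$. Each final product has fixed level sums on each block. A block with no zero sum is halved, the sums on the halves are fixed in turn, and so on. The process ends at intervals with a zero sum, so the resulting packing is dyadic.

The combination loss analyses~\cite{DWZ,VXXZ,ADVXXZ,Dup} follow the same halving, but they also repair holes. They use at most $2^{o(N)}$ copies of $\T^{\otimes N}$, and assemble each final product from $2^{o(N)}$ broken copies of it. Each broken copy is a dyadic piece, and no variable serves two products. For each product, keep the broken copy that supplies the most terms. Then keep the copy of $\T^{\otimes N}$ holding the largest value. This gives a dyadic packing of density $2^{-o(N)}$, and loses only a factor $2^{o(N)}$ in value. None of these analyses can therefore prove a bound below $\ody_q$.

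\subsection{Weighting the variables}

Let $R\colon\mathcal A^N\to(0,\infty)$. The \emph{load} of a piece $E$ is defined by
\[
\log\load_R(E)=\log|E|+\EE\log\big(R(x)R(y)R(z)\big),
\]
where $(x,y,z)$ is a uniformly random term of $E$. By the AM--GM inequality, the load is at most the sum of $R(x)R(y)R(z)$ over the terms of $E$.

\begin{lemma}\label{lem:weights}
Suppose that every piece of a packing has density at least $\eta$ and load at most $\Lambda$. Then for every $s>0$, the value of the packing is at most
\[
\eta^{-2}\Lambda^{\kappa/3}\sum_{x\in\mathcal A^N}s^{|x|-2N/3}R(x)^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Put $Q(x)=s^{|x|-2N/3}R(x)^{-\kappa}$, and extend $Q$ additively to sets. Every term has $|x|+|y|+|z|=2N$, and so $Q(x)Q(y)Q(z)=(R(x)R(y)R(z))^{-\kappa}$.

Consider a piece $E$ of shape $\mm{n,m,p}$ with variable sets $X,Y,Z$, and a uniformly random term of it. An $x$-variable lies in at most $p$ terms, so $H(x)\ge\log(|E|/p)$. Jensen's inequality gives $\log Q(X)\ge H(x)+\EE\log Q(x)$. Combining this with the analogous bounds for $Y$ and $Z$,
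\[
\big(Q(X)Q(Y)Q(Z)\big)^{1/3}\ge\frac{|E|}{\Vol(E)^{1/3}}\left(\frac{|E|}{\load_R(E)}\right)^{\kappa/3}\ge\eta^2\Lambda^{-\kappa/3}\Vol(E)^{\rho/3}.
\]
The left-hand side is at most $(Q(X)+Q(Y)+Q(Z))/3$. The pieces use disjoint variables, so these averages sum to at most $Q(\mathcal A^N)$.
\end{proof}

\section{Upper bound on the packing value}\label{sec:general}

We first describe a matrix product as seen from a single coordinate. We then bound the load of a dense piece and apply Lemma~\ref{lem:weights}.

\subsection{Structure of local products}

\begin{definition}
A \emph{local product} on $I\times J\times K$, where $I,J,K$ are nonempty finite sets, consists of letters $x(i,j),y(j,k),z(k,i)\in\mathcal A$ such that $e(i,j,k)=(x(i,j),y(j,k),z(k,i))$ lies in $\Phi$ for all $i,j,k$. No injectivity is required.
\end{definition}

\begin{lemma}\label{lem:local}
In every local product, $e$ does not depend on one of its three arguments. Moreover, up to a cyclic rotation of the three sides, either $x\equiv0$, or there is $a\in[q]$ such that the image of $e$ is contained in
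\[
\{(0,a,a),(a,0,a),(a,a,0),(q+1,0,0)\}.
\]
\end{lemma}

\begin{proof}
If $x\equiv0$, then $y(j,k)$ and $z(k,i)$ determine each other for all $i,j$, so $e$ depends only on $k$. We may thus assume that none of $x,y,z$ is identically $0$.

By~\eqref{eq:potential} we can write $|x(i,j)|=v_j-u_i$, $|y(j,k)|=w_k-v_j$ and $|z(k,i)|=2+u_i-w_k$. Levels are nonnegative, so
\[
\min u\le\max u\le\min v\le\max v\le\min w\le\max w\le2+\min u .
\]
The six successive differences are nonnegative integers with sum $2$. Three of them are the \emph{widths} of $u,v,w$, and we call the other three \emph{gaps}. The maximum level of $x$ is the sum of the widths of $u$ and $v$ and the gap between them, and similarly for $y$ and $z$. So each width contributes to two of the three maxima, and each gap to one.

All three maxima are positive. The nonzero differences are therefore two distinct widths, or one width and the gap opposite to it. After a rotation, $u$ has width $1$, and either $v$ has width $1$ or the gap between $v$ and $w$ is $1$. In both cases $|z|$ depends only on $i$ and takes exactly the values $0$ and $1$. Also $|y|$ depends only on $j$, is at most $1$, and takes the value $1$.

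Choose $i_0$ with $|z|=0$, $i_1$ with $|z|=1$, and $j_1$ with $|y|=1$. Put $a=x(i_0,j_1)\in[q]$. The terms $e(i_0,j_1,k)$ show that $y(j_1,k)=a$ for all $k$. The terms $e(i,j_1,k)$ then show that $z=a$ whenever $|z|=1$. Finally, the terms $e(i_1,j,k)$ show that $y=a$ whenever $|y|=1$. So $y$ and $z$ take values in $\{0,a\}$ and do not depend on $k$, which proves both claims.
\end{proof}

\subsection{Upper bound for all packings}

Fix $t>0$ and put $M=\max(q+2t,3+t)$. Let $R(x)$ be $t$ raised to the number of occurrences of the letter $q+1$ in $x$. For $e\in\Phi$, let $\chi(e)=t$ if $e$ is a corner, and $\chi(e)=1$ otherwise. For a term of $\T^{\otimes N}$, the product $R(x)R(y)R(z)$ equals the product of $\chi$ over its coordinates. By Lemma~\ref{lem:local}, the sum of $\chi$ over the image of a local product is at most $M$.

\begin{lemma}\label{lem:load}
For every $\epsilon>0$ there is $c=c(q,t,\epsilon)\ge0$ with the following property. Every piece in $\T^{\otimes N}$ of density at least $\delta$ contains a piece of the same shape, with density at least $\delta^8$ and load at most $\delta^{-8c}(2^\epsilon M)^N$.
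\end{lemma}

\begin{proof}
We start with one coordinate. For $o\in\Phi$, call $(u,v,w)\in\mathcal A^3$ \emph{$o$-admissible} if some local product on $\{0,1\}^3$ has
\[
e(0,0,0)=o,\qquad z(0,1)=u,\qquad x(0,1)=v,\qquad y(0,1)=w.
\]
Two letters of a term determine the third. Given $o$, the letters $u,v,w$ therefore determine $e(1,0,0)$, $e(0,1,0)$, $e(0,0,1)$, respectively. It follows that $x(1,1)$ is a function of $(u,v)$, that $y(1,1)$ is a function of $(v,w)$, and that $z(1,1)$ is a function of $(w,u)$. Write $e_o(u,v,w)$ for $e(1,1,1)$.

Suppose that all triples in a product set $S_1\times S_2\times S_3$ are $o$-admissible. By the previous paragraph, their local products fit together into one local product on $(S_1\cup\{*\})\times(S_2\cup\{*\})\times(S_3\cup\{*\})$, where $*$ plays the role of the argument $0$.

We claim that $e_o$ is injective on $S_1\times S_2\times S_3$. By Lemma~\ref{lem:local} and cyclic symmetry, we may assume that this local product does not depend on its third argument. Then $w=y(*,w)=y(*,*)$ is constant. The letter $u=z(*,u)=z(w,u)$ can be read off from $e_o(u,v,w)$. So can $y(v,*)=y(v,w)$, which together with $z(*,*)$ determines $v=x(*,v)$. This proves the claim.

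For a distribution $\mu$ on $o$-admissible triples, let $F(\mu)=H(\mu)+\EE_\mu\log\chi(e_o)$. Let $\TC(\mu)\ge0$ be the sum of the entropies of the three marginals, minus $H(\mu)$. If $\TC(\mu)=0$ then $\mu$ is a product distribution, and the claim and Jensen's inequality give $F(\mu)\le\log M$. Hence the continuous function $\TC$ is bounded away from zero on the compact set where $F\ge\log M+\epsilon$. Since $F$ is bounded and $\Phi$ is finite, there is $c$ such that
\begin{equation}\label{eq:local}
F(\mu)\le\log M+\epsilon+c\TC(\mu)\qquad\text{for all $o$ and $\mu$.}
\end{equation}

Now let $E$ be a piece of density at least $\delta$. Three applications of the Cauchy--Schwarz inequality show that at least $\delta^8\Vol(E)^2$ tuples $(i_0,j_0,k_0,i,j,k)$ satisfy $\{i_0,i\}\times\{j_0,j\}\times\{k_0,k\}\subseteq E$. Fix $(i_0,j_0,k_0)$ so that the set $E'$ of such $(i,j,k)$ has density at least $\delta^8$. Let $o_1,\dots,o_N$ be the coordinates of the term at $(i_0,j_0,k_0)$.

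Choose $(i,j,k)\in E'$ uniformly, and consider the strings $\mathbf u=z(k_0,i)$, $\mathbf v=x(i_0,j)$ and $\mathbf w=y(j_0,k)$. They determine $i,j,k$, so $H(\mathbf u,\mathbf v,\mathbf w)=\log|E'|$. For each $h\in[N]$ the triple $(\mathbf u_h,\mathbf v_h,\mathbf w_h)$ is $o_h$-admissible, and $e_{o_h}$ maps it to coordinate $h$ of the term at $(i,j,k)$. Let $\mu_h$ be the distribution of this triple given the first $h-1$ coordinates of all three strings. By the chain rule,
\[
\log\load_R(E')=\sum_h\EE F(\mu_h).
\]
Conditioning does not increase entropy, so
\[
\sum_h\EE\TC(\mu_h)\le H(\mathbf u)+H(\mathbf v)+H(\mathbf w)-H(\mathbf u,\mathbf v,\mathbf w)\le\log\frac{\Vol(E)}{|E'|}\le8\log\frac1\delta .
\]
The lemma now follows from~\eqref{eq:local}.
\end{proof}

\begin{theorem}\label{thm:general}
For every $q\ge1$, $\rho\in[2,3]$ and $s,t>0$,
\begin{equation}\label{eq:main}
\Vpk_\rho\le s^{-2/3}\,(1+qs+t^{-\kappa}s^2)\,\max(q+2t,\,3+t)^{\kappa/3}.
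\end{equation}
\end{theorem}

\begin{proof}
Take a packing whose pieces have density at least $\delta=2^{-\gamma N}$, and shrink each piece using Lemma~\ref{lem:load}. The value does not change. By Lemma~\ref{lem:weights} it is at most
\[
\delta^{-16-8c\kappa/3}\,(2^\epsilon M)^{\kappa N/3}\,\big(s^{-2/3}(1+qs+t^{-\kappa}s^2)\big)^N .
\]
Take $N$th roots, let $\gamma\to0$, and then let $\epsilon\to0$.
\end{proof}

\subsection{Tightness}

It is remarked in~\cite{AFL}, without proof, that Theorem~\ref{thm:afl} becomes tight if the products need not arise by zeroing out. The random construction below is a version of that remark for packings.

\begin{theorem}\label{thm:exact}
For every $q\ge3$ and $\rho\in[2,3]$ we have $\log\Vpk_\rho=U(q,\rho)$.
\end{theorem}

\begin{proof}
The maximum defining $U(q,\rho)$ is attained at some $\alpha\in(0,1)$. Put
\[
s=\frac{2\alpha}{q(2-\alpha)},\qquad t=\frac{q(1-\alpha)}{2\alpha}.
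\]
The vanishing of the derivative at $\alpha$ is the equation $t^{-\kappa}s^2=(1-\alpha)/(2-\alpha)$. So $(\frac{2-\alpha}3,\frac{2\alpha}3,\frac{1-\alpha}3)$ is proportional to $(1,qs,t^{-\kappa}s^2)$. Also $(\frac{1-\alpha}2,\alpha,\frac{1-\alpha}2)$ is proportional to $(t,q,t)$. Therefore
\begin{align*}
H(\tfrac{2-\alpha}3,\tfrac{2\alpha}3,\tfrac{1-\alpha}3)+\tfrac{2\alpha}3\log q&=\log(1+qs+t^{-\kappa}s^2)-\tfrac23\log s+\tfrac\kappa3(1-\alpha)\log t,\\
H(\tfrac{1-\alpha}2,\alpha,\tfrac{1-\alpha}2)+\alpha\log q&=\log(q+2t)-(1-\alpha)\log t .
\end{align*}
Add $\kappa/3$ times the second line to the first. Since $q+2t\ge3+t$, we find that $U(q,\rho)$ is the logarithm of the right-hand side of~\eqref{eq:main}. This proves the upper bound.

For the lower bound, take any rational $\alpha\in(0,1)$ and a suitably divisible $N$. Split $[N]$ into three equal parts. Consider the terms whose level triples on the first part are $(0,1,1),(0,2,0),(0,0,2)$, with frequencies $\alpha,\frac{1-\alpha}2,\frac{1-\alpha}2$, and which satisfy the two rotated conditions on the other two parts. They form a product $\mm{n,n,n}$. All its variables have level frequencies $(\frac{2-\alpha}3,\frac{2\alpha}3,\frac{1-\alpha}3)$. Let $W$ be the number of strings with these frequencies. Then $\frac1N\log W$ and $\frac1N\log n^3$ tend to the left-hand sides of the two lines above.

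Choose $L=\lceil W/(6n^2)\rceil$ splittings independently and uniformly. By symmetry, a given variable of one product lies in another with probability at most $(L-1)n^2/W\le1/6$. Delete every term containing a shared variable. Each product keeps expected density at least $1/2$, so it has density at least $1/4$ with probability at least $1/3$. Some packing of density at least $1/4$ thus has value at least $Ln^\rho/3\ge Wn^\kappa/18$. Letting $N\to\infty$ and optimizing over $\alpha$ completes the proof.
\end{proof}

\subsection{Numerical calculations}

\begin{corollary}\label{cor:numbers}
We have $\omega_g(\T(q))\ge\opk_q\ge2.3078$ for all $q\ge5$. For $q=1,2,3,4$ the same holds with the constants $2.205$, $2.245$, $2.2725$, $2.2907$, respectively.
\end{corollary}

\begin{proof}
The right-hand side of~\eqref{eq:main} is smaller than $q+2$ for the following parameters.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|}
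$q$ & $1$ & $2$ & $3$ & $4$ & $5,6,7$\\\hline
$\rho$ & $2.205$ & $2.245$ & $2.2725$ & $2.2907$ & $2.3078$\\
$s$ & $0.63$ & $0.5$ & $0.4$ & $0.347$ & $1.515/q$\\
$t$ & $2$ & $1$ & $0.49$ & $0.44$ & $0.4$\\\hline
\end{tabular}
\end{center}
The last column also works for $q>7$, because $q^{2/3}(q+0.8)^{0.1026}/(q+2)$ decreases for $q\ge7$.
\end{proof}

\section{Upper bound on the dyadic value}\label{sec:dyadic}

\begin{theorem}\label{thm:dyadic}
For every $q\ge1$ we have $\Vdy_{2.364}<q+2$, and so $\ody_q\ge2.364$.
\end{theorem}

We construct weights under which every dyadic piece has load at most $1$, and then evaluate the sum in Lemma~\ref{lem:weights}.

\subsection{The weights}

Let $\lambda=\min(1,\sqrt2/q)$ and $G=1+2\lambda^2$. Give a pair of letters with levels $a,b$ the weight $r_{ab}=r_{ba}$, where
\[
r_{00}=\frac{q^2}G,\quad r_{01}=1,\quad r_{11}=\frac1{q^2},\quad r_{02}=\frac\lambda q,\quad r_{12}=\frac G{2q^3},\quad r_{22}=\frac{G^2}{4q^4}.
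\]
For even $N$, let $R(x)$ be the product of the weights of the pairs $x_1x_2,x_3x_4,\dots$, multiplied by $2/7$ for each dyadic interval of length at least $4$ on which $x$ is identically $0$.

\begin{lemma}\label{lem:dyadic}
Every dyadic piece has load at most $1$.
\end{lemma}

\begin{proof}
Take the partition associated with the piece. Its singletons come in dyadic pairs, and we replace each such pair by a single interval of length $2$. Every interval $D$ is now of one of two kinds. In the first kind, $|D|=2$, the levels in both coordinates are fixed, and the three level sums are a permutation of $(1,1,2)$. In the second kind, $|D|=2m$, and the level sums are fixed and include a zero.

Since $2/7<1$, we have $R(x)\le\prod_DR(x_D)$. So it suffices to show, for each $D$, that the sum of $R(x_D)R(y_D)R(z_D)$ over all terms allowed on $D$ is at most $1$.

For the first kind, up to symmetry the two coordinates have levels $(1,1,0),(0,0,2)$ or levels $(1,0,1),(0,1,1)$. The corresponding sums are $qr_{01}^2r_{02}=\lambda$ and $q^2r_{01}^2r_{11}=1$.

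For the second kind, say that $x_D=0$ and $|y_D|=k$. On a single pair, the weights of the terms with $x=00$, graded by $|y|$, have the generating function
\begin{align*}
p(X)&=r_{00}^2r_{22}(1+X^4)+2q\,r_{00}r_{01}r_{12}(X+X^3)+r_{00}(q^2r_{11}^2+2r_{02}^2)X^2\\
&=\tfrac14+X+X^2+X^3+\tfrac14X^4 .
\end{align*}
The coefficients of $p$ are at most $1$, and $p(1)=7/2$. So the coefficient of $X^k$ in $p^m$ is at most $(7/2)^{m-1}$. On the other hand, $D$ contains exactly $m-1$ dyadic intervals of length at least $4$, which contribute the factor $(2/7)^{m-1}$ to $R(x_D)$. Any such factors in $R(y_D)$ or $R(z_D)$ only decrease the sum.
\end{proof}

\subsection{Numerical calculations}

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
We apply Lemma~\ref{lem:weights} with $\Lambda=1$ and $s=\mu q^{-1-2\kappa}$, for a parameter $\mu>0$. For $N=2$, the sum in that lemma equals $q^{2\rho/3}\mu^{-4/3}Z_1$, where
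\[
Z_1=G^\kappa+2\mu+2\lambda^{-\kappa}q^{-\rho}\mu^2+(\mu+\xi\mu^2)^2,\qquad\xi=(2/G)^\kappa q^{-\rho}.
\]
The string $00$ contributes $O_1=G^\kappa$ to $Z_1$.

For $N=2^h$, write the sum as $(q^{2\rho/3}\mu^{-4/3})^{N/2}Z_h$, and let $O_h$ be the contribution of the zero string to $Z_h$. Put $B=(7/2)^\kappa$. The definition of $R$ gives
\[
Z_{h+1}=Z_h^2+(B-1)O_h^2,\qquad O_{h+1}=BO_h^2 .
\]
The numbers $Z_h^{2^{1-h}}$ increase to a limit $\zeta$. For any even $N$, the weight $R$ factors over the maximal dyadic intervals in $[N]$. Hence
\[
(\Vdy_\rho)^2\le q^{2\rho/3}\mu^{-4/3}\zeta .
\]

Let $\pi_h=O_h/Z_h$. Then $\pi_{h+1}\le B\pi_h^2$, and $\ln\zeta=\ln Z_1+\sum_{h\ge1}2^{-h}\ln(1+(B-1)\pi_h^2)$. If $B\pi_1\le1$, then $\pi_h\le B\pi_1^2$ for all $h\ge2$, and we obtain
\begin{equation}\label{eq:dyadic}
\left(\frac{\Vdy_\rho}{q+2}\right)^2\le\frac{q^{2\rho/3}\mu^{-4/3}Z_1}{(q+2)^2}\exp\Big(\tfrac12(B-1)\pi_1^2(1+B^2\pi_1^2)\Big).
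\end{equation}

Take $\rho=2.364$, so that $B\approx1.57776$. Direct evaluation gives the following table. Its last row is the right-hand side of~\eqref{eq:dyadic}, rounded up.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c|c|}
$q$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\\hline
$\mu$ & $0.7$ & $1.2$ & $1.5$ & $1.65$ & $1.75$ & $1.8$ & $1.85$ & $1.9$\\
$Z_1$ & $5.132$ & $6.511$ & $7.436$ & $7.824$ & $8.132$ & $8.250$ & $8.436$ & $8.659$\\
$\pi_1$ & $0.291$ & $0.198$ & $0.154$ & $0.139$ & $0.130$ & $0.126$ & $0.122$ & $0.118$\\
bound & $0.946$ & $0.964$ & $0.986$ & $0.997$ & $0.9994$ & $0.997$ & $0.990$ & $0.980$\\\hline
\end{tabular}
\end{center}

For $q>8$ keep $\mu=1.9$. The quantities $G$, $\lambda^{-\kappa}q^{-\rho}=2^{-\kappa/2}q^{-2}$ and $\xi=2^\kappa(q^2+4)^{-\kappa}q^{\kappa-2}$ all decrease with $q$. So $Z_1$ and $O_1$ decrease, and by the recurrence so does $\zeta$. The factor $q^{2\rho/3}/(q+2)^2$ also decreases for $q\ge8$. The bound for $q=8$ therefore holds for all larger $q$.
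\end{proof}

\section{Lower bound on the merging value}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For $q=5$ we have $\Vm_{2.361}>7$, and so $\om_5\le2.361$.
\end{theorem}

Together with Theorem~\ref{thm:dyadic}, this gives $\Vdy_\rho<7<\Vm_\rho$ for $q=5$ and $2.361\le\rho\le2.364$. By Section~\ref{sec:subsume}, the merging value then exceeds the supremum over $r$ of the value per coordinate that the canonical recursive analysis extracts from $\T^{\otimes2^r}$. This strict inequality was suggested in the concluding section of~\cite{AFL}.

\subsection{From degenerations to zeroing out}

A \emph{block degeneration} is a monomial degeneration in which the weight of a variable depends only on its index. Block degenerations can be tensored, by adding weights. They can be composed, by adding a large multiple of the first weights to the second. They can also be applied separately to the summands of a direct sum.

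The next lemma uses the standard device of fixing the total weights in a tensor power; compare~\cite{AV18a}.

\begin{lemma}\label{lem:zeroing}
If $\T^{\otimes N}$ has a block degeneration to a direct sum of matrix products $M_\ell$, then $(\Vm_\rho)^N\ge\sum_\ell\Vol(M_\ell)^{\rho/3}$.
\end{lemma}

\begin{proof}
Take the $r$th tensor power of the degeneration. For integers $c_1,c_2$, keep only the $x$-variables of weight $c_1$, the $y$-variables of weight $c_2$, and the $z$-variables of weight $-c_1-c_2$. This zeroes out whole indices of $\T^{\otimes Nr}$. Every surviving term has weight zero, so it belongs to $(\bigoplus_\ell M_\ell)^{\otimes r}$.

On each matrix product in this direct sum, the weights have the form~\eqref{eq:potential} with $c=0$. Its surviving terms are those with $v_j=u_i+c_1$ and $w_k=v_j+c_2$. They form a direct sum of matrix products, at most one for each value of $u_i$.

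Each term of $(\bigoplus_\ell M_\ell)^{\otimes r}$ survives for exactly one of $O(r^2)$ pairs $(c_1,c_2)$. Volume counts terms, and the function $v\mapsto v^{\rho/3}$ is subadditive. Hence $O(r^2)\,\Vm_{\rho,Nr}\ge(\sum_\ell\Vol(M_\ell)^{\rho/3})^r$. Let $r\to\infty$.
\end{proof}

\subsection{Separating with a fan}

\begin{definition}
A \emph{fan} is a sum of matrix products, called its \emph{leaves}, no two of which share a $y$-variable or a $z$-variable. Each leaf must be a sum of constituent tensors of a power of $\T$. The leaves may share $x$-variables.
\end{definition}

Such sums are called semidirect in~\cite{Li} and partially direct in~\cite{DLSW}.

Fix a rational distribution $P$ on level triples of the form
\[
P(0,1,1)=a,\quad P(1,0,1)=P(1,1,0)=b,\quad P(0,2,0)=P(0,0,2)=c,\quad P(2,0,0)=d.
\]
Its marginals are $P_x=(a+2c,2b,d)$ and $P_y=P_z=(b+c+d,a+b,c)$. Put
\[
C=(a+2c)\,H\big(\tfrac a{a+2c},\tfrac c{a+2c},\tfrac c{a+2c}\big),\qquad\Delta=H(P)-H(P_y).
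\]
By the chain rule, $H(P)=H(P_x)+2b+C$.

\begin{lemma}\label{lem:fan}
Let $nP$ be integral, and let $F$ be a fan with at least $2^{\Delta n+O(\log n)}$ leaves, each of volume at least $v$. Then $F\otimes\T^{\otimes n}$ has a block degeneration to a direct sum of $2^{H(P_x)n-O(\log n)}$ fans. Each of them has at least $2^{2bn-O(\log n)}$ leaves, and each leaf has volume at least $v\,q^{(a+2b)n}\,2^{Cn-O(\log n)}$. The implied constants depend only on $P$.
\end{lemma}

\begin{proof}
In $\T^{\otimes n}$, keep only the indices whose frequencies are $P_x,P_y,P_z$. These marginals determine $P$, so the set $\mathcal S$ of surviving index triples consists of those with frequencies $P$. Every surviving $y$-index or $z$-index lies in the same number $D=2^{\Delta n+O(\log n)}$ of triples.

Call two triples equivalent if they have the same $x$-index $I$ and agree in all coordinates where $I$ is nonzero. We call the classes \emph{cells}. Up to polynomial factors, there are $2^{H(P_x)n}$ $x$-indices, each has $2^{2bn}$ cells, and each cell has $2^{Cn}$ triples. By symmetry, the last two numbers do not depend on the index or the cell.

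The constituent tensors of any $k$ triples in one cell sum to a matrix product of volume $kq^{(a+2b)n}$. Indeed, they have a common factor on the coordinates where $I$ is nonzero. On the other coordinates they are inner products with the same single $x$-variable, and with disjoint $y$-variables and $z$-variables.

Choose $\phi_1,\dots,\phi_n\in[16D]$ independently and uniformly, and let $\phi(I)=\sum_i\phi_iI_i$. This is an integer between $0$ and $32Dn$. For $I\ne I'$, we have $\phi(I)=\phi(I')$ with probability at most $1/(16D)$.

Call a triple $(I,J,K)\in\mathcal S$ \emph{bad} if another triple $(I',J',K')\in\mathcal S$ has $\phi(I')=\phi(I)$ and has $J'=J$ or $K'=K$. Otherwise call it \emph{good}. Distinct triples sharing $J$ or $K$ have distinct $x$-indices, so a triple is bad with probability at most $1/8$. Fix $\phi$ so that at most $1/8$ of the triples are bad. Call a cell good if at least half of its triples are good, and an $x$-index good if at least half of its cells are good. By Markov's inequality, at least $3/4$ of the cells and at least half of the $x$-indices are good.

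Keep leaves $F_0,\dots,F_{32Dn}$ of the fan, and remove the others by zeroing out their $y$-variables. A $y$-variable or $z$-variable of $F\otimes\T^{\otimes n}$ determines the number $h$ of its leaf. Let $\sigma=2\sum_i\phi_i$. Give the $x$-, $y$- and $z$-variables whose indices in $\T^{\otimes n}$ are $I,J,K$ the weights
\[
\phi(I)^2,\qquad 2h\phi(J)+h^2-2h\sigma,\qquad 2h\phi(K),
\]
respectively. Every triple has $\phi(I)+\phi(J)+\phi(K)=\sigma$, so the terms of $F_h\otimes\T_{IJK}$ have total weight $(\phi(I)-h)^2$. We obtain a block degeneration to
\[
\sum_{(I,J,K)\in\mathcal S}F_{\phi(I)}\otimes\T_{IJK}.
\]

In this sum, the summand of a good triple shares no $y$-variable or $z$-variable with any other summand. By zeroing out $y$-variables, we can therefore keep exactly the good triples in the good cells of the good $x$-indices. Different $x$-indices now use disjoint variables. Each good $x$-index gives a fan with one leaf for each of its good cells, and these leaves have the required volume.
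\end{proof}

The lemma consumes a fan and returns smaller ones, so it can be iterated. Suppose that $\Delta>2b$, and start with a fan having $2^f$ leaves. For a fixed $k$, apply the lemma in $k$ rounds, where round $i$ uses
\[
n_i=(2b/\Delta)^{i-1}f/\Delta-O(\log f)
\]
fresh copies of $\T$ and treats every fan from the previous round. Finally, keep one leaf of each fan. The result is a direct sum of matrix products. If the original leaves had volume $v$, its value is at least $v^{\rho/3}\,2^{g\sum_in_i-o(f)}$, where
\[
g=H(P_x)+\tfrac\rho3\big(C+(a+2b)\log q\big).
\]
As $f\to\infty$ and then $k\to\infty$, the ratio $\sum_in_i/f$ tends to $1/(\Delta-2b)$.

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q=5$ and $\rho=2.361$. The initial fans come from Theorem~\ref{thm:cw}. Let $P'$ give total probability $0.0015$, $0.102$, $0.2865$ and $0.61$ to the permutations of $(0,0,4)$, $(0,1,3)$, $(0,2,2)$ and $(1,1,2)$, respectively. Its marginal is
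\[
A=(0.1305,\ 1.322/3,\ 1.183/3,\ 0.034,\ 0.0005).
\]

In each factor $\T'_{211}$ of each summand, keep only the $x$-index $11$. Two constituent tensors remain, with $(y,z)$-indices $(10,01)$ and $(01,10)$. They form a fan with two leaves of volume $q^2$. Treat $\T'_{121}$ and $\T'_{112}$ in the rotated way. Each summand is now the tensor product of a matrix product and three fans, one in each orientation. Each fan has $2^{0.61n/3}$ leaves.

Keeping a single leaf of every fan would give value $2^{g_0n-o(n)}$, where
\[
g_0=H(A)+\tfrac\rho3\,(0.102\log10+0.2865\log27+0.61\log25).
\]
Instead, we apply the iteration above, or its rotation, to each of the three fans, using separate fresh copies of $\T$. In the limit this uses $\beta n$ further copies, where $\beta=0.61/(\Delta-2b)$, and multiplies the value by $2^{\beta gn}$. Lemma~\ref{lem:zeroing} gives
\[
\log\Vm_\rho\ge\frac{g_0+\beta g}{2+\beta}.
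\]

Take $(a,b,c,d)=(0.278,\,0.315,\,0.04,\,0.012)$. Using $\Delta-2b=C+H(P_x)-H(P_y)$, we find
\begin{gather*}
H(A)\approx1.60511,\qquad H(P_x)\approx1.02706,\qquad H(P_y)\approx1.16355,\qquad C\approx0.35439,\\
\Delta-2b\approx0.21789,\qquad\beta\approx2.7995,\qquad g_0\approx5.17326,\qquad g\approx2.96520 .
\end{gather*}
Therefore $\log\Vm_\rho>2.8074>\log7\approx2.807355$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Further numerical work on combination loss can gain less than $0.008$ in the exponent, however high the power. For $q\ge3$, no monomial degeneration of a power of $\T(q)$ can match the bound $\omega\le9/4$. For $q=1,2$ our limits do not exclude this. In these two cases the four-term configuration of Lemma~\ref{lem:local} affects the bound, and for $q=2$ Theorem~\ref{thm:afl} remains the better limit for the narrower laser method with merging.

The main question left open is the one raised in~\cite{AFL}: what is the merging value of $\T$? We know only that $2.3078\le\om_5\le2.361$. The lower endpoint is that of~\cite{AFL}, and we have not improved it. Theorem~\ref{thm:exact} shows that it cannot be improved by an argument valid for all packings. A better limit has to use either the absence of holes, or the requirement that all terms joining different products be removed. We see no reason for the upper endpoint to be optimal, since our construction merges globally on only one side of each block.

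Finally, our limits concern powers of $\T$ alone, with repairs of subexponential size. It would be interesting to know what survives when exponentially many variables may be identified with one another.

\end{document}
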